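\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Non-vanishing of central $\mathrm{GL}_3$ $L$-values]
{A short proof of non-vanishing of central $\mathrm{GL}_3$ $L$-values
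in the level aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Wang and S.~Wang proved that a harmonic proportion of at least
$1/2-\eps$ of the spherical cuspidal $\mathrm{GL}_3$ newforms of large
prime level have non-zero central $L$-value. We give a short proof of
their theorem. We mollify over the whole spectrum of the Kuznetsov
formula, where all the moments follow from one orthogonality relation.
Oldforms and Eisenstein series are discarded at the end, by
equidistribution at the prime $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Most positive-proportion results on central $L$-values rest on Selberg's
device of multiplying by a truncation of the inverse Dirichlet series.
It was applied to Dirichlet $L$-functions by Iwaniec--Sarnak \cite{IS}
and, with a second mollifier piece, by Michel--VanderKam \cite{MV}. For
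$\GL_2$ newforms of large level, see Kowalski--Michel \cite{KM}.

On $\GL_3$, Huang--Liu--Xu \cite{HLX} obtained a positive harmonic
proportion in the spectral aspect, and Tsuzuki \cite{Ts} found forms of
large level with non-vanishing $L$-values. The Kuznetsov formula with
level is due to Blomer--Buttcane--Maga \cite{BBM}, and Blomer--Comtat
\cite{BC} made its spectral side explicit at prime level. From it,
Sun--Wang \cite{SW} derived an orthogonality relation for newforms, and
H.~Wang and S.~Wang \cite{WW} derived the proportion $1/2-\eps$.

The purpose of this paper is to simplify the proof of the last result.
The theorem is recalled in \S\,\ref{ss:thm}, and the moments from which
we deduce it appear in \S\,\ref{ss:mom}.

\subsection{The family and the non-vanishing theorem}\label{ss:thm}
For an odd prime $p$, let $\Gamma_0(p)\subset\SL_3(\mathbb Z)$ consist of
the matrices with last row congruent to $(0,0,*)$ modulo $p$. We write
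$\cB(p)$ and $\cB(1)$ for the sets of cuspidal automorphic
representations of $\mathrm{PGL}_3$ over $\mathbb Q$ that are spherical at
infinity and have conductor $p$ and $1$, respectively. The archimedean
parameter of $\pi$ is $\mu=\mu_\pi=(\mu_1,\mu_2,\mu_3)$, and
$L(s,\pi,\Ad)=L(s,\pi\times\widetilde\pi)/\zeta(s)$. The test function of
\cite{WW} is
\begin{equation*}
h(\mu):=\exp\Big(\sum_{j=1}^3\mu_j^2\Big)\prod_{j=1}^3\cos^4(\pi\mu_j)
\prod_{i<j}\cos^2\Big(\frac{\pi(\mu_i-\mu_j)}2\Big).
\end{equation*}

\begin{theorem}[{Wang--Wang \cite[Theorem 1.1]{WW}}]\label{thm:main}
Let $\eps>0$. If the prime $p$ is large enough in terms of $\eps$, then
\[
\sum_{\substack{\pi\in\cB(p)\\L(1/2,\pi)\ne0}}
\frac{h(\mu_\pi)}{L(1,\pi,\Ad)}
\geq\Big(\frac12-\eps\Big)\sum_{\pi\in\cB(p)}
\frac{h(\mu_\pi)}{L(1,\pi,\Ad)}.
\]
\end{theorem}

\subsection{Mollified moments}\label{ss:mom}
Let $\cA(p)\supset\cB(p)$ be the whole spectrum of the Kuznetsov formula
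for $\Gamma_0(p)$, including oldforms and Eisenstein series. It carries a
positive measure $\nu_p$, proportional to $L(1,\pi,\Ad)^{-1}$ on $\cB(p)$
and normalized in \S\,\ref{ss:kuz}. Put
\[
\av F_p:=\int_{\cA(p)}F(\pi)h(\mu_\pi)\,\dd\nu_p(\pi).
\]
Fix $0<\delta\leq1/100$ and set $\eta:=1/2-5\delta$. Fix also a real
function $f\in C_c^\infty(\mathbb R)$ with $f(0)=1$ that vanishes on
$[\eta,\infty)$. Writing $L(s,\pi)^{-1}=\sum_m\lambda^*(m)m^{-s}$, we define
\begin{equation*}
M:=\sum_{m\geq1}\frac{\lambda^*(m)}{\sqrt m}
f\Big(\frac{\log m}{\log p}\Big),\qquad
X:=L(1/2,\pi)M,\qquad I(f):=\int_0^\infty f'(x)^2\,\dd x.
\end{equation*}

\begin{theorem}\label{thm:moments}
As $p\to\infty$,
\[
\av{X^k}_p=1+o(1)\quad(k=0,1,2),\qquad
\av{|X|^2}_p\leq1+I(f)+o(1).
\]
\end{theorem}

The function $(1-\frac12\Re X)^2$ equals $1$ wherever $L(1/2,\pi)=0$. By
Theorem~\ref{thm:moments} its mean is at most $(2+I(f))/8+o(1)$, and
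$I(f)$ can be taken close to $2$. This accounts for the constant $1/2$.
Working with $\Re X$ amounts to using the two-piece mollifier of
\cite{MV}. Its use in this family, with length just below $p^{1/2}$,
comes from \cite{WW}.

\subsection{Difficulties in the level aspect}
Much of \cite{WW} is spent on three matters, each of which we avoid.

The first is the root number, which brings in Fourier indices divisible
by $p$. We use an approximate functional equation of length slightly more
than $p$, which has no dual sum. This is affordable even in the moment of
$X^2$, because orthogonality for products without complex conjugates
holds up to length $p^{3-\delta}$.

The second is the removal of oldforms and Eisenstein series from each
moment. We keep them in the family, since they satisfy the same
approximate functional equations. The one exception is that the formula
for $|L(1/2,\pi)|^2$ returns twice the correct value in conductor $1$,
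which is harmless for an upper bound. It then suffices to know that their
total mass is $o(1)$.

The third is the arithmetic of the main terms. Our mollifier has the
exact coefficients of $1/L$, so every arithmetic factor tends to $1$ and
no auxiliary Euler factors have to be inserted.

\subsection{Outline of the proof}
The Kuznetsov formula shows that, in the relevant range, the Satake
parameters on $\cA(p)$ have the same moments as independent random
elements of $\SU(3)$. In this model, the mollified moments are integrals
of two Euler products, and we find their limits by dominated convergence.
The model also shows that $\cB(p)$ carries almost all the mass.

Besides standard facts on $L$-functions, we quote the Kuznetsov formula
from \cite{BC} and two bounds for its transforms from Blomer--Leung
\cite{BL}. These are also inputs to \cite{WW}, and no result of \cite{WW}
is used. Kloosterman sums are estimated trivially. We need no convexity
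bound, no lower bound for $L$-values and no zero-free region. In exchange,
we do not recover the twisted moments with power-saving errors that
\cite{WW} proves along the way.

Several devices are borrowed. The Sato--Tate interpretation of the
Kuznetsov diagonal is in \cite{BBR,Zh}. The evaluation of mollified
moments through ratios follows \cite{CS,Yo}, and the smooth cutoffs that
replace the zero-free region follow \cite[Appendix D]{GT}. Eisenstein
poles are cancelled by zeros of the weight, as in \cite{BHM,WW}. The link
between the finite and archimedean parameters of Eisenstein series was
used by Lindenstrauss--Venkatesh \cite{LV} to isolate cusp forms.

\subsection{Plan of this paper}
The approximate functional equations are in \S\,\ref{s:prelim} and the
orthogonality relation is in \S\,\ref{s:kuz}. We prove
Theorem~\ref{thm:moments} in \S\,\ref{s:mom} and Theorem~\ref{thm:main} in
\S\,\ref{s:end}.

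\subsection{Notation}
We put $\ell:=\log p$. The letter $q$ denotes a prime, $\tau_k$ is the
$k$-fold divisor function, and $\|\mu\|$ is the Euclidean norm. Implied
constants may depend on $\delta$, on the fixed cutoffs $f,\varphi$ and on
exponents such as $A,B,c$, but not on $p$ or $\pi$. For
$\psi\in C_c^\infty(\mathbb R)$ we write
\begin{equation}\label{eq:laplace}
\widehat\psi(z):=\int_{\mathbb R}\psi(x)e^{zx}\,\dd x,\qquad\text{so that}
\qquad\psi(x)=\frac1{2\pi\ii}\int_{(1)}\widehat\psi(z)e^{-zx}\,\dd z.
\end{equation}
If $\psi$ is supported in $[-b,b]$, then
$\widehat\psi(z)\ll_B e^{b|\Re z|}(1+|z|)^{-B}$ for every $B$.

\section{Preliminaries}\label{s:prelim}

\subsection{\texorpdfstring{$\mathrm{GL}_3$ $L$-functions}{GL(3) L-functions}}
By \cite[\S\,1.4]{BC}, the spectrum $\cA(p)$ consists of
$\cB(p)\cup\cB(1)$ and the Eisenstein representations. For the latter,
\begin{equation}\label{eq:eis}
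L(s,\pi)=\zeta(s-\mu_1)\zeta(s-\mu_2)\zeta(s-\mu_3)\qquad\text{or}\qquad
L(s,\pi)=L(s+\mu_3/2,\phi)\zeta(s-\mu_3).
\end{equation}
In the first case $\Re\mu=0$. In the second, $\Re\mu_3=0$ and $\phi$ is an
even cuspidal Maass newform for $\mathrm{PGL}_2$ of level $1$ or $p$.

For every $\pi\in\cA(p)$ there are diagonal $3\times3$ matrices $x_q$ with
\begin{equation}\label{eq:euler}
L(s,\pi)=\sum_{n\geq1}\lambda(n)n^{-s}=\prod_q\det(1-x_qq^{-s})^{-1}.
\end{equation}
For $q\ne p$ we have $\det x_q=1$, and $\overline{x_q}$ is conjugate to
$x_q^{-1}$. Likewise $\sum_j\mu_j=0$, and $\overline\mu$ is a permutation
of $-\mu$. By \cite{KS,BB}, and \cite[Lemma 1]{BC} at $q=p$, the entries of
$x_q$ have modulus at most $q^{5/14}$ and $|\Re\mu_j|\leq5/14$. Hence
\begin{equation}\label{eq:KS}
|\lambda(n)|,\ |\lambda^*(n)|\leq\tau_3(n)n^{5/14}.
\end{equation}
Let $C_\pi\in\{1,p\}$ be the conductor and
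$\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$. The functional equation
reads
\begin{equation}\label{eq:FE}
\Lambda(s,\pi):=C_\pi^{s/2}L(s,\pi)\prod_j\Gamma_{\mathbb R}(s-\mu_j)
=\epsilon(\pi)\overline{\Lambda(1-\overline s,\pi)},\qquad
|\epsilon(\pi)|=1,
\end{equation}
and $\Lambda(s,\pi)\prod_j(s-\mu_j)(s-1-\mu_j)$ is entire, with at most
polynomial growth in vertical strips. See \cite[Chapter 5]{IK}, applied to
each factor in the case \eqref{eq:eis}.

The functions $\sum_j\mu_j^2$, $\prod_j\cos(\pi\mu_j)$ and
$\prod_{i<j}\cos(\pi(\mu_i-\mu_j)/2)$ are even and symmetric with real
Taylor coefficients, so they are real on $\cA(p)$. Thus $h\geq0$ on
$\cA(p)$. Growth in $\mu$ will be absorbed by
\[
\omega(\mu):=\exp\Big(-\frac18\sum_j\mu_j^2\Big),
\]
which on $\cA(p)$ is positive and $\asymp e^{\|\mu\|^2/8}$.

\subsection{The Sato--Tate model}
The Fourier coefficients $A(n_1,n_2)$ with $p\nmid n_1n_2$ are
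multiplicative, and $A(q^j,q^k)$ is the Schur polynomial
$s_{(j+k,j,0)}(x_q)$; see \cite[\S\,1.2]{BC}.

In the \emph{model}, the $x_q$ with $q\neq p$ are independent
Haar-distributed elements of $\SU(3)$, and $\E$ denotes expectation. We
define $\lambda$, $\lambda^*$ and $A$ at indices prime to $p$ by the same
formulas. Then \eqref{eq:KS} still holds. The $A(n_1,n_2)$ are orthonormal
for $\E$, since the $s_{(j+k,j,0)}$ are the irreducible characters of
$\SU(3)$.

\subsection{Stirling's formula and bounds for the zeta function}
Define
\[
\kappa(z):=\cos(\pi z)\,\Gamma_{\mathbb R}(\tfrac12+z),\qquad
K_\mu(u):=e^{u^2}\prod_{j=1}^3\frac{\kappa(u-\mu_j)}{\kappa(-\mu_j)},
\]
so that $K_\mu(0)=1$. Both $\kappa(z)$ and $1/\Gamma_{\mathbb R}(\frac12+z)$
are entire, and by Stirling's formula they are $O(e^{\pi|z|})$ in vertical
strips. Therefore $K_\mu(u)\prod_j\cos(\pi\mu_j)$ is entire in $(u,\mu)$.
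When $u$ and the $\mu_j$ have bounded real parts,
\begin{equation}\label{eq:K}
K_\mu(u)\prod_j\cos(\pi\mu_j)\ll e^{-|u|^2/2+20\|\mu\|}.
\end{equation}
For $|\Re\mu_j|\leq5/14$ we have $|\cos(\pi\mu_j)|\geq\cos(5\pi/14)>0$, so
$K_\mu(u)$ itself satisfies this bound.

For $\Re s=2$ we have
\begin{equation}\label{eq:zeta}
\zeta(1+s/\ell)\ll\ell,\qquad\zeta(1+s/\ell)^{-1}\ll|s|^2/\ell.
\end{equation}
Indeed, both quantities are at most $\zeta(1+2/\ell)\ll\ell$ in modulus.
This gives the second bound unless $|s|/\ell$ is small, and in that case it
follows from the pole of $\zeta$.

\subsection{Approximate functional equations}
Fix an even function $\varphi\geq0$ in $C_c^\infty(-\delta,\delta)$ with
integral $1$. Then $\widehat\varphi$ is even, $\widehat\varphi(0)=1$ and
$|\widehat\varphi(\ell u)|\leq p^{\delta|\Re u|}$. For any $c>0$, set
\begin{equation}\label{eq:VW}
\begin{aligned}
V_\mu(n)&:=\frac1{2\pi\ii}\int_{(c)}K_\mu(u)\,\widehat\varphi(\ell u)
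\Big(\frac{p^{1+2\delta}}n\Big)^u\frac{\dd u}u,\\
W_\mu(n)&:=\frac2{2\pi\ii}\int_{(c)}K_\mu(u)K_{-\mu}(u)\,
\widehat\varphi(\ell u)\Big(\frac pn\Big)^u\frac{\dd u}u.
\end{aligned}
\end{equation}
By \eqref{eq:K}, for $|\Re\mu_j|\leq5/14$ and every fixed $c>0$,
\begin{equation}\label{eq:decay}
|V_\mu(n)|+|W_\mu(n)|\ll|\omega(\mu)|\,(p^{1+3\delta}/n)^c.
\end{equation}
We define
\[
\cL_1:=\sum_{p\nmid n}\frac{\lambda(n)}{\sqrt n}V_\mu(n),\qquad
\cL_2:=\sum_{p\nmid nn'}
\frac{\lambda(n)\overline{\lambda(n')}}{\sqrt{nn'}}W_\mu(nn').
\]

\begin{proposition}\label{prop:afe}
Uniformly for $\pi\in\cA(p)$,
\[
L(1/2,\pi)=\cL_1+O(p^{-1/10}\omega),\qquad
|L(1/2,\pi)|^2\leq\Re\cL_2+O(p^{-1/10}\omega).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:KS} and \eqref{eq:decay} with $c=1$, dropping the conditions
$p\nmid n$ and $p\nmid nn'$ changes either sum by
\[
\ll\omega\,p^{1+3\delta}\sum_{p\mid n}\tau_6(n)n^{-8/7}
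\ll\omega\,p^{-1/7+3\delta}\leq\omega\,p^{-1/10}.
\]
So we may work with the unrestricted sums.

Put $\xi(u):=K_\mu(u)L(\frac12+u,\pi)$ and
$\widetilde\xi(u):=\overline{\xi(\overline u)}$. The factors
$\cos\pi(u-\mu_j)$ vanish at $u=\mu_j\pm\frac12$, so $\xi$ is entire, also
for Eisenstein $\pi$. It decays rapidly in vertical strips. Since
$\overline\mu$ is a permutation of $-\mu$, we have
$\overline{K_\mu(\overline u)}=K_{-\mu}(u)$, and \eqref{eq:FE} becomes
\begin{equation}\label{eq:xi}
\xi(-u)=\epsilon'\,C_\pi^{u}\,\widetilde\xi(u),\qquad|\epsilon'|=1.
\end{equation}
On any fixed line $\Re u=c\geq1$, both $\xi$ and $\widetilde\xi$ are
$O(e^{-|u|^2/2+20\|\mu\|})$ by \eqref{eq:KS} and \eqref{eq:K}.

The first unrestricted sum is
\[
\frac1{2\pi\ii}\int_{(1)}\xi(u)\,\widehat\varphi(\ell u)\,
p^{(1+2\delta)u}\frac{\dd u}u.
\]
Shift to $\Re u=-c$ with $c=1/\delta$. The residue at $0$ is $L(1/2,\pi)$.
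By \eqref{eq:xi}, the new integral is
$\ll\omega\,C_\pi^cp^{\delta c-(1+2\delta)c}\leq\omega/p$.

The second unrestricted sum is
\begin{equation}\label{eq:second}
\frac2{2\pi\ii}\int_{(1)}\xi(u)\widetilde\xi(u)\,p^u\,
\widehat\varphi(\ell u)\frac{\dd u}u.
\end{equation}
By \eqref{eq:xi}, the function $C_\pi^u\xi(u)\widetilde\xi(u)$ is even.
Shift to $\Re u=-1$, collecting $2|L(1/2,\pi)|^2$ from the pole. If
$C_\pi=p$, the new integral is the negative of \eqref{eq:second}, so
\eqref{eq:second} equals $|L(1/2,\pi)|^2$. If $C_\pi=1$, the new integral is
$O(\omega p^{-1+\delta})$, so \eqref{eq:second} equals
$2|L(1/2,\pi)|^2+O(\omega p^{-1+\delta})$. The inequality follows in both
cases.
\end{proof}

\section{\texorpdfstring{The $\mathrm{GL}_3$ Kuznetsov formula at prime level}{The GL(3) Kuznetsov formula at prime level}}
\label{s:kuz}

\subsection{Kuznetsov test functions}
Let $\cT$ be the space of symmetric entire functions $g$ on the plane
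$\mu_1+\mu_2+\mu_3=0$ that vanish whenever some $\mu_i-\mu_j$ is an odd
integer, and for which
\[
\|g\|_a:=\sup_{|\Re\mu_j|\leq a}|g(\mu)|\,e^{\|\mu\|^2/2}<\infty
\qquad\text{for all }a\geq1.
\]
These norms make $\cT$ a Fr\'echet space. It contains $h$ and $h\omega^2$.
Since $h/\prod_j\cos^2(\pi\mu_j)$ is entire and has the required zeros,
\eqref{eq:K} and \eqref{eq:VW} with $c=1$ show that, uniformly in
$n,n'\geq1$,
\begin{equation}\label{eq:adm}
g\in\cT\quad\text{and}\quad\|g\|_a\ll_ap^3\qquad\text{for}\quad
g=hV_\mu(n),\quad hV_\mu(n)V_\mu(n'),\quad hW_\mu(n).
\end{equation}

\subsection{The complete Kuznetsov formula}\label{ss:kuz}
Let $\nu_\infty$ be the multiple of
$\prod_{i<j}(t_i-t_j)\tanh(\frac\pi2(t_i-t_j))\,\dd t_1\,\dd t_2$ on the
plane $\mu=\ii t$ for which $\int h\,\dd\nu_\infty=1$.

\begin{theorem}[{\cite[Lemma 16]{BC}, based on \cite[Theorem 6]{BBM}}]
\label{thm:kuz}
There are a positive measure $\nu_p$ on $\cA(p)$ and a number $c_p>0$ with
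\begin{equation}\label{eq:weight}
\nu_p(\{\pi\})=c_p/L(1,\pi,\Ad)\qquad(\pi\in\cB(p))
\end{equation}
such that, for $g\in\cT$ and $p\nmid m_1m_2n_1n_2$,
\[
\int_{\cA(p)}\overline{A(m_1,m_2)}A(n_1,n_2)\,g\,\dd\nu_p
=\mathbf 1_{(m_1,m_2)=(n_1,n_2)}\int g\,\dd\nu_\infty+S_4+S_5+S_6,
\]
where
\begin{align*}
S_4&=\sum_{\epsilon=\pm1}\sum_{\substack{pD_2\mid D_1\\m_2D_1=n_1D_2^2}}
\frac{\widetilde S(-\epsilon n_2,m_2,m_1;D_2,D_1)}{D_1D_2}
\Phi_4\Big(\frac{\epsilon m_1m_2n_2}{D_1D_2}\Big),\\
S_5&=\sum_{\epsilon=\pm1}\sum_{\substack{p\mid D_1\mid D_2\\m_1D_2=n_2D_1^2}}
\frac{\widetilde S(\epsilon n_1,m_1,m_2;D_1,D_2)}{D_1D_2}
\Phi_5\Big(\frac{\epsilon n_1m_1m_2}{D_1D_2}\Big),\\
S_6&=\sum_{\epsilon_1,\epsilon_2=\pm1}\sum_{p\mid D_1,\,p\mid D_2}
\frac{S^{(p)}(\epsilon_2n_2,\epsilon_1n_1,m_1,m_2;D_1,D_2)}{D_1D_2}
\Phi_6\Big(\frac{-\epsilon_2m_1n_2D_2}{D_1^2},
\frac{-\epsilon_1m_2n_1D_1}{D_2^2}\Big).
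\end{align*}
The Kloosterman sums $\widetilde S$ and $S^{(p)}$ are sums of at most
$D_1D_2$ and $(D_1D_2)^2$ roots of unity, respectively. Each $\Phi_j(y)$ is
the integral of $g\,\dd\nu_\infty$ against a kernel that depends only on
$j$, $y$ and $\mu$.
\end{theorem}

We have divided the formula of \cite{BC} by a constant multiple of
$p^2+p+1$ and collected its five spectral terms into one integral. This is
possible because, at indices prime to $p$, the coefficients of each
oldvector are a scalar multiple of $A(n_1,n_2)$; see \cite[\S\,1.4]{BC}. The
value of $c_p$, which can be found in \cite[\S\,3]{SW}, plays no role.
Outside $\cB(p)$ we use only that $\nu_p$ is positive.

\subsection{Bounds for the Kuznetsov transforms}

\begin{lemma}\label{lem:kernel}
For every $A\geq1$ there is $a$ such that, for all $g\in\cT$,
\begin{align*}
|\Phi_4(y)|+|\Phi_5(y)|&\ll\|g\|_a|y|^A,\\
\Phi_6(y_1,y_2)&\ll\|g\|_a\min(|y_1^2y_2|,|y_1y_2^2|)^A(1+|y_1|+|y_2|).
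\end{align*}
\end{lemma}

\begin{proof}
With a constant depending on $g$ in place of $\|g\|_a$, these bounds are
contained in \cite[Lemmas 2.4 and 2.5]{BL}. For fixed $y$, the functional
$g\mapsto\Phi_j(y)$ is continuous on the Fr\'echet space $\cT$, being a
pointwise limit of integrals over compact sets. Divide it by the stated
function of $y$ and apply the uniform boundedness principle.
\end{proof}

\subsection{Orthogonality}
By a \emph{monomial of degree $N$}, where $p\nmid N$, we mean a finite
product of values of $\lambda$ and $\lambda^*$ whose arguments have product
$N$.

\begin{proposition}\label{prop:orth}
For every $B>0$ there is $a$ with the following property. If $g\in\cT$ and
$F,F'$ are monomials of degrees $N,N'$ with
\begin{equation}\label{eq:range}
NN'\min(N,N')\leq p^{3-\delta},
\end{equation}
then
\[
\int_{\cA(p)}F\overline{F'}\,g\,\dd\nu_p
=\E[F\overline{F'}]\int g\,\dd\nu_\infty+O(p^{-B}\|g\|_a).
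\]
\end{proposition}

\begin{proof}
If $q^d\,\|\,N$, the factor of $F$ at $q$ is a symmetric homogeneous
polynomial of degree $d$ in the eigenvalues of $x_q$. It is therefore a
combination of Schur polynomials $s_{(d_1,d_2,d_3)}$ with $d_1+d_2+d_3=d$.
As $\det x_q=1$, such a polynomial equals $A(q^{d_2-d_3},q^{d_1-d_2})$, and
$2(d_2-d_3)+(d_1-d_2)\leq d$. Hence, both on $\cA(p)$ and in the model,
\[
F=\sum_{n_1^2n_2\mid N}b(n_1,n_2)A(n_1,n_2),\qquad
F'=\sum_{m_1^2m_2\mid N'}b'(m_1,m_2)A(m_1,m_2).
\]
In the model $|\lambda(n)|,|\lambda^*(n)|\leq\tau_3(n)\leq n^2$, so
orthonormality gives $|b(n_1,n_2)|\leq N^2$. Thus
$\sum|b|\sum|b'|\leq(NN')^4\leq p^{12}$.

Apply Theorem~\ref{thm:kuz} to each pair of terms. By orthonormality the
diagonal terms add up to the stated main term. It remains to show that
$S_4,S_5,S_6$ are smaller than any power of $p$. We use
Lemma~\ref{lem:kernel} with $A\geq2$ and the trivial bounds for the
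Kloosterman sums.

In $S_4$ and $S_5$, the summation conditions force $p^3\mid D_1D_2$,
because $p\nmid m_1n_1$. Also $m_1m_2n_1n_2\leq NN'\leq p^{3-\delta}$. Hence
\[
|S_4|+|S_5|\ll\|g\|_a\sum_{p^3\mid D_1D_2}
\Big(\frac{p^{3-\delta}}{D_1D_2}\Big)^A\ll\|g\|_a\,p^{-\delta A}.
\]
In $S_6$, the arguments $y_1,y_2$ of $\Phi_6$ satisfy
\[
|y_1^2y_2|=\frac{m_1^2m_2\,n_1n_2^2}{D_1^3}\leq\frac{N'N^2}{D_1^3},\qquad
|y_1y_2^2|=\frac{m_1m_2^2\,n_1^2n_2}{D_2^3}\leq\frac{N'^2N}{D_2^3}.
\]
Put $D=\max(D_1,D_2)$. By \eqref{eq:range} and $D_1,D_2\geq p$, the smaller
of these two quantities is at most $p^{-\delta}$, and also at most
$p^6D^{-3}$. Moreover $1+|y_1|+|y_2|\leq3p^3D$. Therefore
\[
S_6\ll\|g\|_a\sum_{D_1,D_2}D^2\cdot p^{-\delta(A-2)}(p^6D^{-3})^2\cdot p^3D
\ll\|g\|_a\,p^{15-\delta(A-2)}.
\]
Now take $A$ large.
\end{proof}

The case $F=F'=1$ gives
\begin{equation}\label{eq:total}
\av1_p=1+o(1),\qquad\av{\omega^2}_p\ll1.
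\end{equation}

\section{Mollified harmonic moments}\label{s:mom}

\subsection{Application of the Kuznetsov formula}
The sums $M,\cL_1,\cL_2$ involve only $\mu$ and the $x_q$ with $q\ne p$, so
they make sense in the model. We write
$\av F_\infty:=\int\E[F]\,h\,\dd\nu_\infty$.

\begin{lemma}\label{lem:transfer}
If $F$ is one of $\cL_1M$, $(\cL_1M)^2$, $\cL_2|M|^2$, $\omega^2|M|^2$, then
$\av F_p=\av F_\infty+o(1)$.
\end{lemma}

\begin{proof}
Truncate $\cL_1$ at $n\leq p^{1+4\delta}$ and $\cL_2$ at
$nn'\leq p^{1+4\delta}$. By \eqref{eq:KS} and \eqref{eq:decay}, the tails
are $O(p^{-B}\omega)$ for any $B$, while $\cL_1\ll p^2\omega$ and $M\ll p$.
So $F$ changes by $O(\omega^2/p)$, on $\cA(p)$ and in the model. This is
negligible by \eqref{eq:total}.

Now multiply out. We obtain $p^{O(1)}$ terms with bounded coefficients, each
of the form considered in Proposition~\ref{prop:orth}, with
$\|g\|_a\ll_ap^3$ by \eqref{eq:adm}. It remains to check \eqref{eq:range}.
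For $\cL_1M$ and $(\cL_1M)^2$ we have
\[
N'=1,\qquad N\leq p^{2(1+4\delta+\eta)}=p^{3-2\delta}.
\]
For $\cL_2|M|^2$ and $\omega^2|M|^2$ we have
$NN'\leq p^{1+4\delta+2\eta}=p^{2-6\delta}$, whence
$NN'\min(N,N')\leq(NN')^{3/2}\leq p^{3-9\delta}$.
\end{proof}

\subsection{Two Euler products}
Consider the series
\[
R^+(u,z,u',z'):=\sum_{p\nmid nmn'm'}
\frac{\E[\lambda(n)\lambda^*(m)\,\lambda(n')\lambda^*(m')]}
{n^{1/2+u}\,m^{1/2+z}\,n'^{\,1/2+u'}\,m'^{\,1/2+z'}},
\]
and let $R^-$ be the same series with $\lambda(n')\lambda^*(m')$ replaced by
its complex conjugate. By independence, the coefficients are
multiplicative.

Haar measure on $\SU(3)$ is invariant under $x\mapsto e^{2\pi\ii/3}x$. So a
homogeneous polynomial of degree $1$ or $2$ in the entries of $x_q$ has mean
zero, and the terms with $nmn'm'=q$ vanish. It follows that $R^\pm$ converge
absolutely when all four variables have positive real part. For the same
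reason,
\begin{equation}\label{eq:M2}
\E|M|^2\ll\prod_{q<p}\big(1+O(1/q)\big)\ll\ell^{O(1)}.
\end{equation}
We write $R^\pm_\ell(u,z,u',z'):=R^\pm(u/\ell,z/\ell,u'/\ell,z'/\ell)$.

\begin{lemma}\label{lem:ratios}
Let $u,z,u',z'$ have real part $1$. Then
$R_\ell^\pm\ll(|u|+|z|+|u'|+|z'|)^4$ uniformly in $p$. For fixed
$u,z,u',z'$ and $p\to\infty$,
\[
R^+_\ell\longrightarrow1,\qquad
R^-_\ell\longrightarrow\frac{(u+z')(u'+z)}{(u+u')(z+z')}.
\]
\end{lemma}

\begin{proof}
We first examine the Euler factors of $R^\pm$, for variables with
non-negative real part. Uniformly for $x\in\SU(3)$,
\[
\rho_q(x;u,z):=\frac{\det(1-xq^{-1/2-z})}{\det(1-xq^{-1/2-u})}
=1+\frac{(q^{-u}-q^{-z})\tr x}{\sqrt q}+\frac{Q(x)}q+O(q^{-3/2}),
\]
where $Q$ is a homogeneous quadratic polynomial with bounded coefficients.
The factor of $R^+$ at $q$ is therefore
\[
H_q^+:=\E[\rho_q(x_q;u,z)\rho_q(x_q;u',z')]=1+O(q^{-3/2}).
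\]
Since $\E|\tr x_q|^2=1$, the factor of $R^-$ is
\[
\E[\rho_q(x_q;u,z)\rho_q(\overline{x_q};u',z')]
=1+\frac{(q^{-u}-q^{-z})(q^{-u'}-q^{-z'})}q+O(q^{-3/2}).
\]
This is $H_q^-=1+O(q^{-3/2})$ times the Euler factor at $q$ of
\[
Z:=\frac{\zeta(1+u+u')\,\zeta(1+z+z')}{\zeta(1+u+z')\,\zeta(1+u'+z)}.
\]
Hence, for positive real parts,
\[
R^+=\prod_{q\ne p}H_q^+,\qquad
R^-=\big(1+O(1/p)\big)Z\prod_{q\neq p}H_q^-.
\]
Each $H_q^\pm$ is continuous and independent of $p$. It equals $1$ at the
origin, because $\rho_q(x;0,0)=1$. Once the variables are divided by $\ell$,
the products $\prod_{q\ne p}H_q^\pm$ are thus bounded and tend to $1$. The
lemma follows from \eqref{eq:zeta} and $\zeta(1+s/\ell)\sim\ell/s$.
\end{proof}

\subsection{The diagonal terms}

\begin{lemma}\label{lem:diag}
As $p\to\infty$, we have $\av{(\cL_1M)^k}_\infty\to1$ for $k=1,2$, and
$\av{\cL_2|M|^2}_\infty\to1+I(f)$.
\end{lemma}

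\begin{proof}
Take $c=1/\ell$ in \eqref{eq:VW}, replace $u$ by $u/\ell$, and represent $f$
by \eqref{eq:laplace}. With all integrals taken over the line of real part
$1$, we get
\begin{align*}
\E[(\cL_1M)^2]&=\iiiint K_\mu(\tfrac u\ell)K_\mu(\tfrac{u'}\ell)
R^+_\ell(u,z,u',z')\,e^{(1+2\delta)(u+u')}
\widehat\varphi(u)\widehat\varphi(u')\widehat f(z)\widehat f(z')
\frac{\dd u\,\dd u'\,\dd z\,\dd z'}{(2\pi\ii)^4uu'},\\
\E[\cL_2|M|^2]&=2\iiint K_\mu(\tfrac u\ell)K_{-\mu}(\tfrac u\ell)
R^-_\ell(u,z,u,z')\,e^u\widehat\varphi(u)\widehat f(z)\widehat f(z')
\frac{\dd u\,\dd z\,\dd z'}{(2\pi\ii)^3u}.
\end{align*}
Similarly, $\E[\cL_1M]$ is a double integral in $u,z$ containing
$R^+_\ell(u,z,1,1)$, since $\rho_q(x;u',u')=1$.

Integrate against $h\,\dd\nu_\infty$ and let $p\to\infty$. Dominated
convergence applies by \eqref{eq:K}, Lemma~\ref{lem:ratios} and the rapid
decay of $\widehat\varphi$ and $\widehat f$. The factors $K_{\pm\mu}$ tend
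to $1$. For $k=1,2$ we obtain
\[
\av{(\cL_1M)^k}_\infty\longrightarrow
\Big(\frac{f(0)}{2\pi\ii}\int_{(1)}e^{(1+2\delta)u}\widehat\varphi(u)
\frac{\dd u}u\Big)^k=1,
\]
on moving the line to $\Re u=-\infty$. In the remaining case,
\[
\av{\cL_2|M|^2}_\infty\longrightarrow
\iiint\frac{(u+z)(u+z')}{u^2(z+z')}\,
e^u\widehat\varphi(u)\widehat f(z)\widehat f(z')
\frac{\dd u\,\dd z\,\dd z'}{(2\pi\ii)^3}.
\]
Again move the $u$-line to $-\infty$. As
$e^u\widehat\varphi(u)=1+u+O(u^2)$, the residue at $u=0$ leaves
\[
\iint\Big(1+\frac{zz'}{z+z'}\Big)\widehat f(z)\widehat f(z')
\frac{\dd z\,\dd z'}{(2\pi\ii)^2}=f(0)^2+\int_0^\infty f'(x)^2\,\dd x.
\]
Here we used $(z+z')^{-1}=\int_0^\infty e^{-(z+z')x}\dd x$ and
differentiated \eqref{eq:laplace}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:moments}}
The case $k=0$ is in \eqref{eq:total}. Lemma~\ref{lem:transfer} and
\eqref{eq:M2} give $\av{\omega^2|M|^2}_p\ll\ell^{O(1)}$. Since
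$h\,\dd\nu_p\geq0$ and $\omega\gg1$, Proposition~\ref{prop:afe} implies
\[
\av{|X-\cL_1M|^2}_p=o(1),\qquad
\av{|X|^2}_p\leq\Re\av{\cL_2|M|^2}_p+o(1).
\]
By Lemmas~\ref{lem:transfer} and \ref{lem:diag}, the last expression is
$1+I(f)+o(1)$. In particular $X$ and $\cL_1M$ have bounded mean square. The
Cauchy--Schwarz inequality and the same two lemmas then give
$\av{X^k}_p=\av{(\cL_1M)^k}_p+o(1)=1+o(1)$ for $k=1,2$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{s:end}

\subsection{The total harmonic mass}

\begin{lemma}\label{lem:mass}
As $p\to\infty$, we have $\av{\mathbf 1_{\cB(p)}}_p=1+o(1)$.
\end{lemma}

\begin{proof}
Put $\alpha:=\sum_j2^{\mu_j}$ and $\beta:=\lambda(2)=\tr x_2$. On $\cA(p)$
and in the model, $(\alpha,\beta)$ lies in a fixed compact subset of
$\mathbb C^2$, and $\overline\alpha=\sum_j2^{-\mu_j}$. Multiplication by
$\sum_j2^{\pm\mu_j}$ preserves $\cT$, and $\beta^k$ is a monomial of degree
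$2^k$. So Proposition~\ref{prop:orth} gives $\av F_p\to\av F_\infty$ for
every fixed polynomial $F$ in
$\alpha,\overline\alpha,\beta,\overline\beta$. By the Stone--Weierstrass
theorem, the distribution of $(\alpha,\beta)$ under $h\,\dd\nu_p$ converges
weakly to its distribution in the model. Consequently, a closed set that is
null in the model has mass $o(1)$.

The characteristic polynomials of
$\operatorname{diag}(2^{\mu_1},2^{\mu_2},2^{\mu_3})$ and $x_2$ are
\[
T^3-\alpha T^2+\overline\alpha T-1\qquad\text{and}\qquad
T^3-\beta T^2+\overline\beta T-1.
\]
If $\pi$ is Eisenstein, they share the root $2^{\mu_3}$, by \eqref{eq:eis}
and \eqref{eq:euler}. Having a common root is a closed condition on
$(\alpha,\beta)$. It has probability zero in the model, where $x_2$ is
independent of $\mu$ and has a prescribed eigenvalue with probability zero.
Thus the Eisenstein spectrum has mass $o(1)$.

Next fix $r>0$. Only finitely many $\pi\in\cB(1)$ have $\|\mu_\pi\|\leq r$,
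as the cuspidal spectrum of $\SL_3(\mathbb Z)$ is discrete. They confine
$\beta$ to a finite set independent of $p$, which is null in the model, so
they have mass $o(1)$. The rest of $\cB(1)$ has mass
$\ll e^{-r^2/4}\av{\omega^2}_p\ll e^{-r^2/4}$ by \eqref{eq:total}. As $r$ is
arbitrary, $\cA(p)\smallsetminus\cB(p)$ has mass $o(1)$. The lemma follows
because $\av1_p=1+o(1)$.
\end{proof}

\subsection{Completion of the proof}
Given $\eps>0$, choose $\delta$ so small that $1/\eta<2+\eps$. Then there is
$\psi\in C_c^\infty(0,\eta)$ with $0\leq\psi\leq2+\eps$ and $\int\psi=1$.
Let $f(x)=\int_x^\infty\psi$ for $x\geq0$, and extend $f$ to a real function
in $C_c^\infty(\mathbb R)$. This $f$ is admissible in \S\,\ref{ss:mom}, and
$I(f)=\int\psi^2\leq2+\eps$.

On all of $\cA(p)$ we have
\[
\mathbf 1_{L(1/2,\pi)=0}\leq\Big(1-\frac12\Re X\Big)^2
=1-\Re X+\frac18|X|^2+\frac18\Re(X^2).
\]
Hence \eqref{eq:weight}, positivity and Theorem~\ref{thm:moments} give
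\[
c_p\sum_{\substack{\pi\in\cB(p)\\L(1/2,\pi)=0}}
\frac{h(\mu_\pi)}{L(1,\pi,\Ad)}
\leq\av{\mathbf 1_{L(1/2,\pi)=0}}_p
\leq\frac{2+I(f)}8+o(1)\leq\frac12+\frac\eps8+o(1).
\]
On the other hand, Lemma~\ref{lem:mass} says that
\[
c_p\sum_{\pi\in\cB(p)}\frac{h(\mu_\pi)}{L(1,\pi,\Ad)}=1+o(1).
\]
The harmonic proportion of $\pi\in\cB(p)$ with $L(1/2,\pi)=0$ is therefore at
most $1/2+\eps$ for all large $p$. This proves Theorem~\ref{thm:main}. \qed

\end{document}
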